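\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sm}{\mathsf m}
\newcommand{\sa}{\mathsf a}
\newcommand{\sff}{\mathsf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{The critical window for collapsibility in random complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the critical window for collapsibility in the model $X_d(n,p)$ of random $d$-dimensional complexes, for every $d\ge2$. The transition was known to occur at $np=c_d+o(1)$. We show that the window has width of order $n^{-d/2}$, and that the law inside it is Gaussian with an explicit variance. Its centre is a polynomial in $1/n$, whose linear term we compute. This also settles the case $p=c_d/n$. When faces are added one at a time, the large core appears in a single step.
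\end{abstract}
Keywords: Random simplicial complex, collapsibility, core, critical window.

\section{A soft introduction}

Fix $d\ge2$. A complex $X$ from the Linial--Meshulam model $X_d(n,p)$ \cite{LM,MW} has $n$ vertices and contains all $N=\binom nd$ simplices of dimension $d-1$, which we call \emph{ridges}. Its $d$-simplices, which we simply call \emph{faces}, are present independently with probability $p$. The \emph{degree} of a ridge is the number of faces of $X$ that contain it. An elementary collapse deletes a ridge of degree one together with its face, and $X$ is \emph{collapsible} if such steps can delete every face. The obstruction is the \emph{core} of $X$, the largest set of its faces that covers no ridge exactly once. The ridges of the core are those that it covers. Following \cite{LP}, a possibly empty union of vertex-disjoint boundaries of $(d+1)$-simplices is called \emph{gravel}.

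Let $\lambda_*$ be the positive root of $e^\lambda=1+d\lambda$, and put
\[
c_d=\min_{\lambda>0}\frac{\lambda}{(1-e^{-\lambda})^d}=\frac{\lambda_*}{(1-e^{-\lambda_*})^d}.
\]
Let $p=c/n$ with $c$ fixed. Aronshtam, Linial, {\L}uczak and Meshulam \cite{ALLM} proved that if $c<c_d$, then asymptotically almost surely (a.a.s.) $X$ is collapsible or contains the boundary of a $(d+1)$-simplex. The main theorem of Aronshtam and Linial \cite{AL} says that if $c>c_d$, then a.a.s.\ $X$ is not collapsible. Linial and Peled \cite{LP} noted an error in that paper, showed how to overcome it, and found the size of the core for $c>c_d$. These results locate the transition at $np=c_d+o(1)$, and we know of no sharper earlier estimate. The recent work \cite{Kogan} treats more general models, at the level of the exponent of $p$.

We find the limit law of the transition. Let $\Phi$ be the standard normal distribution function.

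\begin{theorem}\label{main}
For every $d\ge2$ there are constants $a_1,\dots,a_{\lfloor d/2\rfloor}$ with the following property. Put
\[
\xi(n,p)=\sqrt{\frac{\lambda_*N}{d}}\,\Bigl(\frac{np}{c_d}-1-\sum_{i=1}^{\lfloor d/2\rfloor}\frac{a_i}{n^i}\Bigr).
\]
Then, uniformly in $p\in[0,1]$,
\[
\Pr[X\in X_d(n,p)\text{ is collapsible}]=\exp\Bigl(-\frac{(np)^{d+2}}{(d+2)!}\Bigr)\,\Phi(-\xi(n,p))+o(1).
\]
The first constant is
\begin{equation}\label{a1}
a_1=d+1-\frac{\lambda_*}2+\frac{3d-2}{2(d-1)^2}-\frac{2d-1}{d(d-1)\lambda_*}-\frac1{2d^2\lambda_*^2}.
\end{equation}
\end{theorem}

The exponential factor accounts for the boundaries of $(d+1)$-simplices. For $d=2,3$ the statement is fully explicit. For $d\ge4$ the proof gives a finite procedure that computes the other $a_i$, but we have no closed formula for them.

To describe the birth of the core, give the faces independent uniform labels in $[0,1]$, and at time $p$ take the faces whose label is at most $p$.

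\begin{theorem}\label{hit}
Let $p^*$ be the first time at which the core is not gravel. Then $\xi(n,p^*)$ converges in distribution to a standard normal variable. A.a.s.\ the core at time $p^*$ has $(1-(1+\lambda_*)e^{-\lambda_*}+o(1))N$ ridges.
\end{theorem}

Since $1.25<\lambda_*\le 2(d-1)$, we have $a_1>0$. Hence at $p=c_d/n$ the core is a.a.s.\ gravel when $d\ge3$. When $d=2$ we have $a_1\approx3.099$, and at $p=c_2/n$ there is a large core with probability tending to $\Phi(-a_1\sqrt{\lambda_*}/2)\approx0.041$.

The closest results in other models are the Gaussian windows of Dembo and Montanari \cite{DM} for the core of a random hypergraph, and of Janson and Luczak \cite{JL} for the $k$-core of a random graph. Both use a configuration model, which $X_d(n,p)$ does not have. Moreover, the short cycles of $X$ perturb the usual tree calculations by order $1/n$. For $d\ge3$ this is much more than the width of the window.

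Here is the plan. We collapse in phases and reveal as little as possible. The hidden part of $X$ is then a random complex conditioned on lower bounds for its degrees, and we first prove that correlations in such a complex decay quickly. Next we attach to each surviving ridge a weight $M_\tau$, the reciprocal of the probability that it meets its bound given that the other ridges meet theirs. These weights, and their analogues for sets of ridges, are exact martingales. It follows that the weighted set of survivors is pseudorandom to every order.

This lets us describe the state near the bottleneck of the process by a single parameter $\lambda$. We shall see that the fraction of ridges still waiting to be examined is essentially proportional to
\[
b(\lambda-\lambda^\circ)^2-(\xi+\cZ)\sqrt{d\lambda_*/N}.
\]
Here $b>0$ and $\lambda^\circ$ are deterministic, and $\cZ$ is the normalized fluctuation of $\sum_\tau M_\tau$, which is asymptotically standard normal. If the parabola is positive, the collapse goes through. Otherwise it halts with a large core.

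Several ideas are borrowed. The picture of a randomly shifted parabola is that of \cite{DM,JL}. The first-order recursion for the phases is that of \cite{Molloy,ALLM}. Our martingales are analogous to the Wald identities of epidemic theory \cite{Ball}. Recursions for ratios of partition functions are used in a similar spirit in \cite{LW}, and we use the Stein equation for the Poisson law \cite{Chen}. Apart from standard probability, the only result that we quote is the absence of small cores. It is \cite[Theorem 4.1]{ALLM}, in the form established in the proof of \cite[Lemma 4.1]{LP}.

\begin{theorem}\label{small}
For every $c>0$ there is $\alpha>0$ such that a.a.s.\ every set of at most $\alpha n^d$ faces of $X\in X_d(n,c/n)$ that covers no ridge exactly once is gravel.
\end{theorem}

\section{In detail}

We regard ridges $\tau,\eta$ and faces $\sigma$ as sets of vertices, and write $\tau+v$ for $\tau\cup\{v\}$. Two ridges are \emph{neighbors} if their union has $d+1$ vertices. For a bounded function $g$ on $\{0,1,\dots\}$ put $\hat g(\lambda)=\E g(\mathrm{Poi}(\lambda))$. Let $w_r(k)$ be the indicator of $k\ge r$, let $\one_0(k)$ be the indicator of $k=0$, and let $\Psi_r=\hat w_r$. We always assume that $n$ is large.

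\subsection{Complexes conditioned on their degrees}

Fix $L,\delta>0$. Constants $C$, and those implied by $O(\cdot)$, may depend on $d,L,\delta$ and on the number of ridges under discussion.

A \emph{system} $\omega=(z,r)$ assigns an activity $z_\sigma\in[0,L/n]$ to every possible face and a \emph{requirement} $r_\tau\in\{0,1,2\}$ to every ridge. It is \emph{$\delta$-dense} if $\sum_{\sigma\supset\tau}z_\sigma\ge\delta$ whenever $r_\tau>0$. For a set $Y$ of faces let $Y_\tau$ consist of those that contain $\tau$. Put
\[
z^Y=\prod_{\sigma\in Y}z_\sigma,\qquad w_\tau=w_{r_\tau}(|Y_\tau|),\qquad Z(\omega)=\sum_Yz^Y\prod_\tau w_\tau .
\]
A \emph{probe} at $\tau$ is a bounded function of $Y_\tau$, for instance a function of the degree $|Y_\tau|$. In this subsection probes are bounded by $1$. Given probes $g_1,\dots,g_m$ at distinct ridges $\tau_1,\dots,\tau_m$, let $\br{g_1\cdots g_m}$ be the above sum with each $w_{\tau_i}$ \emph{replaced} by $g_i$, divided by $Z(\omega)$. Using commuting variables with $t_i^2=0$, define cumulants by
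\[
\Bigl\langle\prod_i(w_{\tau_i}+t_ig_i)\Bigr\rangle=e^{K_\omega},\qquad K_\omega=\sum_{\emptyset\ne S\subseteq[m]}\kappa(g_S)\,t^S.
\]
Thus $\br{g_1\cdots g_m}$ is the sum, over the partitions of $[m]$, of the product of the cumulants of the blocks. Write $B_S=\bigcup_{i\in S}\tau_i$. Finally, let $\rho_\tau=\br{w_{r_\tau-1}}$, with the probe placed at $\tau$, and let
\[
\Lambda_\tau=\sum_{\sigma\supset\tau}z_\sigma\prod_{\eta\subset\sigma,\ \eta\ne\tau}\rho_\eta .
\]

\begin{proposition}\label{gibbs}
In every $\delta$-dense system,
\begin{equation}\label{cum}
\kappa(g_S)=O(n^{d-|B_S|}).
\end{equation}
If a probe $g$ at $\tau$ depends only on the degree, then
\begin{equation}\label{onept}
\br g=\hat g(\Lambda_\tau)/\Psi_{r_\tau}(\Lambda_\tau)+O(1/n).
\end{equation}
\end{proposition}

We begin with some elementary remarks. A set $Y$ that is one face short at $\tau$ can be repaired by adding a face there. The available activity is at least $\delta-L/n$, and each repaired set arises at most twice. So lowering a requirement multiplies $Z$ by a factor in $[1,C]$. Hence all brackets are bounded, and deleting a face (setting $z_\sigma=0$) multiplies $Z$ by $1-O(1/n)$. Setting $r_\tau=0$ and deleting the faces at $\tau$ one by one shows that $\br{\one_0}\ge1/C$.

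Say that $\omega'$ arises from $\omega$ by a \emph{change at $\tau_0$} if it amounts to replacing $w_{\tau_0}$ by a probe $g_0$ with $\br{g_0}\ge1/C$. Altering $r_{\tau_0}$ within dense systems, and deleting one or all of the faces at $\tau_0$, are such changes. In the last case we also set $r_{\tau_0}=0$. For probes at other ridges, the definition of the cumulants gives
\begin{equation}\label{bayes}
K_{\omega'}-K_\omega=\log\Bigl(1+\br{g_0}^{-1}\sum_{S\ne\emptyset}\kappa_\omega(g_0,g_S)\,t^S\Bigr).
\end{equation}
If the cumulants on the right obey \eqref{cum}, it follows that
\begin{equation}\label{lip}
\kappa_{\omega'}(g_S)-\kappa_\omega(g_S)=O(n^{-|B_S\setminus\tau_0|}).
\end{equation}

We often sum over sets $J$ of faces that contain a given ridge $\tau$. For a vertex set $B$ of bounded size, let $\iota_B(J)$ count the faces $\tau+v\in J$ with $v\in B$. Then
\begin{equation}\label{sumJ}
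\sum_J(C/n)^{|J|}n^{\iota_B(J)}\le(1+C)^{|B|}e^C.
\end{equation}

The proof of Proposition~\ref{gibbs} introduces the requirements one ridge at a time. List the ridges as $\tau^1,\dots,\tau^N$ in increasing order of the residue of $\sum_{v\in\tau}v$ modulo $n$. For $|A|<d$, each residue is taken by at most $n^{d-|A|-1}$ ridges containing $A$. Let $n_k(\sigma)$ be the number of ridges of $\sigma$ among $\tau^1,\dots,\tau^k$. Let $\cS_k$ be the class of systems such that $r_{\tau^j}=0$ for $j>k$, and
\[
\sum_{\sigma\supset\tau}3^{-n_k(\sigma)}z_\sigma\ge3^{-d-2}\delta+r_\tau L/n\qquad\text{whenever }r_\tau>0.
\]
These systems are $3^{-d-2}\delta$-dense, each class is closed under lowering requirements, and $\cS_N$ contains all $\delta$-dense systems. Let $\chi_k(\tau_1,\dots,\tau_m)$ be the supremum of $|\kappa(g_1,\dots,g_m)|$ over all probes and all systems in $\cS_0\cup\dots\cup\cS_k$. Put
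\[
\Gamma^m_k=\max_{\tau_1,\dots,\tau_m}n^{|\tau_1\cup\dots\cup\tau_m|-d}\chi_k(\tau_1,\dots,\tau_m).
\]

\begin{lemma}\label{higher}
We have $\Gamma_0^m=O(1)$ for every $m$. If $m\ge3$ and $\Gamma^i_{k-1}\le\Gamma$ for all $i<m$, then $\Gamma^m_k\le C(\Gamma)$.
\end{lemma}

\begin{proof}
Fix $\tau_1,\dots,\tau_m$, with union $B$ of size $\beta$. In $\cS_0$ the faces are independent, and $\kappa$ is an ordinary joint cumulant. It is a polynomial, of bounded degree and with bounded coefficients, in the probabilities of the faces $\tau_i\cup\tau_{i'}$. It vanishes unless those of positive probability connect all the $\tau_i$. A connecting family has at least $\beta-d$ faces, so $\chi_0=O(n^{d-\beta})$.

From now on constants may depend on $\Gamma$. Let $j\le k$, $\omega\in\cS_j$ and $\tau=\tau^j$. We may assume that $r=r_\tau>0$, since otherwise $\omega\in\cS_{j-1}$.

Suppose first that $\tau$ is one of our ridges, say $\tau_1$. Let $\omega^0\in\cS_{j-1}$ be $\omega$ with $r_\tau=0$, and put $K_g=\sum_{S\subseteq\{2,\dots,m\}}\kappa_{\omega^0}(g,g_S)t^S$. As in \eqref{bayes}, $\kappa_\omega(g_1,\dots,g_m)$ is the coefficient of $t_2\cdots t_m$ in $K_{g_1}/K_{w_r}$. Hence
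\begin{equation}\label{g1}
\chi_j\le C(\chi_{j-1}+n^{d-\beta}).
\end{equation}

Otherwise we use the following identity, which is checked by multiplying exponential generating functions:
\[
w_r(\ell)=\sum_i\binom\ell i b_{r,i}\,3^{i-\ell},\qquad b_{1,i}=\frac{2^i-(-1)^i}{3^i},\qquad b_{2,i}=\frac{2^i+(3i-1)(-1)^i}{3^i}.
\]
The point is that $0\le b_{r,i}\le1$. For a set $J$ of faces at $\tau$, define $\omega^J$ as follows. Set $r_\tau=0$, divide the activities at $\tau$ by $3$, delete the faces of $J$, and lower by one the positive requirements on their other ridges. Then $\omega^J\in\cS_{j-1}$, and the identity says that
\[
\Pr(J)=b_{r,|J|}\,z^JZ(\omega^J)/Z(\omega)\le C(C/n)^{|J|}
\]
is a probability distribution. It also gives $e^{K_\omega}=\E e^{K_{\omega^J}}$, where the probes in $\omega^J$ are $g_i(\,\cdot\cup J_{\tau_i})$. Let $\Delta_J(S)=\kappa_{\omega^J}(g_S)-\kappa_{\omega^\emptyset}(g_S)$. Take logarithms and compare the coefficients of $t_1\cdots t_m$. We find that $\kappa_\omega(g_{[m]})-\E\kappa_{\omega^J}(g_{[m]})$ is a bounded combination of products of expectations $\E\prod_S\Delta_J(S)$. In each term the sets $S$ together partition $[m]$ into at least two blocks.

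Pass from $\omega^\emptyset$ to $\omega^J$ one face $\sigma$ at a time, lowering the requirements first and deleting $\sigma$ last. All intermediate systems lie in $\cS_{j-1}$. If $\sigma$ contains some $\tau_i$ with $i\in S$, then $\kappa(g_S)$ is $O(n^{d-|B_S|})=O(n^{-|B_S\setminus\sigma|})$ both before and after. If not, we apply \eqref{bayes}. So for $|S|<m$,
\[
|\Delta_J(S)|\le C\sum_{\sigma\in J}\Bigl(n^{-|B_S\setminus\sigma|}+\sum_{\eta\subset\sigma}\chi_{j-1}(\eta,\tau_S)\Bigr).
\]
Here $\tau_S=(\tau_i)_{i\in S}$. The inner sum runs over $\eta\notin\tau_S$ and is needed only when $|S|=m-1$. Its terms are at most $\Gamma^m_{j-1}n^{-|B_S\setminus\sigma|}$. Since $m\ge3$, a partition has at most one block of size $m-1$. By \eqref{sumJ},
\begin{equation}\label{g2}
\chi_j\le\chi_{j-1}+C(1+\Gamma^m_{j-1})\,n^{-|B\setminus\tau|}.
\end{equation}

For the boundedly many $\tau\subset B$ we need a little more. Let $\Gamma^{m,<\beta}$ denote the maximum restricted to tuples whose union has fewer than $\beta$ vertices. It controls the terms $\chi_{j-1}(\eta,\tau_S)$ with $|\eta\cup B_S|<\beta$. The other terms are at most $\Gamma^m_{j-1}n^{d-\beta}$. They are accompanied by a singleton block $\{i\}$, which by \eqref{sumJ} contributes $O(n^{-|\tau_i\setminus\tau|})=O(1/n)$. So for such $\tau$,
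\begin{equation}\label{g3}
\chi_j\le\chi_{j-1}+C(1+\Gamma^{m,<\beta}_{j-1}+\Gamma^m_{j-1}/n)\,n^{d-\beta}.
\end{equation}

Consider a segment $j_0<j\le j_1\le k$ that meets at most $\epsilon n$ residues. The sum of $n^{-|B\setminus\tau^j|}$ over its ridges $\tau^j\not\subset B$ is $O(\epsilon n^{d-\beta})$. We use \eqref{g1} at most $m$ times, so
\[
n^{\beta-d}\chi_{j_1}\le C\bigl(1+\Gamma^m_{j_0}+\Gamma^{m,<\beta}_{j_1}+(\epsilon+1/n)\Gamma^m_{j_1}\bigr),
\]
with $C$ independent of $\epsilon$. Induction on $\beta\le md$ removes the term $\Gamma^{m,<\beta}_{j_1}$. For a small constant $\epsilon$ we get $\Gamma^m_{j_1}\le C(1+\Gamma^m_{j_0})$. Boundedly many segments cover the list, and the lemma follows.
\end{proof}

For $m=2$ the recursion above is quadratic, and it could blow up. We exclude this by a positivity argument.

\begin{claim}\label{linear}
Let $W$ be a symmetric matrix indexed by a set of ridges, with all eigenvalues at least $1/C$. Suppose that its off-diagonal entries are $O(1/n)$ for neighbors and zero otherwise. If $|(Wh)_\tau|\le n^{-|\tau_0\setminus\tau|}$ for some ridge $\tau_0$ and all $\tau$, then $h_\tau=O(n^{-|\tau_0\setminus\tau|})$.
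\end{claim}

\begin{proof}
Extend $h$ by zero. For $I\subseteq\tau_0$ and $A$ disjoint from $\tau_0$ with $|A|+|I|\le d$, let $V_{A,I}=\{\tau\supseteq A:\tau\cap\tau_0=I\}$. Let $\nu(A,I)$ be $n^{d-|I|}$ times the root mean square of $h$ on $V_{A,I}$, and let $\nu^*$ be the largest of these numbers. Every single ridge forms such a set, so it suffices to bound $\nu^*$.

The principal submatrix of $W$ on $V_{A,I}$ has an inverse of norm at most $C$. It remains to account for the neighbors $\tau-u+v$ of $\tau\in V_{A,I}$ that lie outside $V_{A,I}$. If $v\notin\tau_0$, they lie in $V_{A-u,I}$ or in $V_{A,I-u}$, and we use Cauchy--Schwarz. There are only $O(1)$ neighbors with $v\in\tau_0$, and we bound them individually. This gives
\[
\nu(A,I)\le C\Bigl(1+\sum_{u\in A}\nu(A-u,I)+\max_{A',\,|I'|>|I|}\nu(A',I')+\nu^*/n\Bigr).
\]
Induction downwards on $|I|$, and upwards on $|A|$ for each $I$, yields $\nu^*\le C(1+\nu^*/n)$.
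\end{proof}

\begin{lemma}\label{improve}
If $\Gamma_k^2,\Gamma_k^3\le\Gamma$, then $\Gamma_k^2\le C_0+C(\Gamma)/n$, where $C_0$ does not depend on $\Gamma$.
\end{lemma}

\begin{proof}
Here only $O_\Gamma$ may depend on $\Gamma$. Fix a probe $g_0$ at $\tau_0$, replace $w_{\tau_0}$ by $w_{\tau_0}+tg_0$, and let a dot denote the derivative at $t=0$. For a probe $g$ at $\tau\ne\tau_0$, the derivative of $\br g$ is $\kappa(g_0,g)$. Put $D=|\tau_0\setminus\tau|$ and $h_\eta=\dot\rho_\eta/\rho_\eta$. For $\sigma\supset\tau$ put
\[
\pi_\sigma=z_\sigma\prod_{\eta\subset\sigma,\,\eta\ne\tau}\rho_\eta,\qquad\dot\pi_\sigma=\pi_\sigma\sum_{\eta\subset\sigma,\,\eta\ne\tau}h_\eta,\qquad\dot\Lambda_\tau=\sum_{\sigma\supset\tau}\dot\pi_\sigma .
\]
If $\sigma\supset\tau_0$, the presence of $\sigma$ also affects $g_0$. Accordingly, $h_{\tau_0}$ stands for $\br{g_0(\,\cdot\cup\{\sigma\})}/\rho_{\tau_0}-\br{g_0}$, which is $O(1)$.

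For a set $J$ of faces at $\tau$, let $\omega_J$ be $\omega$ with the requirements lowered on the other ridges of these faces. Splitting according to $Y_\tau$ gives
\[
\br g=\frac{\sum_Jg(J)z^J\theta_J}{\sum_Jw_\tau(J)z^J\theta_J},\qquad
\theta_J=\frac{Z(\omega_J)}{Z(\omega)}\cdot\frac{\br{\one_0}_{\omega_J}}{\br{\one_0}_\omega},
\]
where $\one_0$ is placed at $\tau$. The ratio $Z(\omega_J)/Z(\omega)$ is a product of $d|J|$ factors $\rho_\eta$, each evaluated in a partly lowered system.

Let $\iota=\iota_{\tau_0}(J)$. Distinct ridges $\eta,\eta'$ of faces of $J$ satisfy $|\tau_0\setminus\eta|\ge D-\iota$ and $|(\eta\cup\tau_0)\setminus\eta'|\ge1+D-\iota$. So by \eqref{lip}, lowering at $\eta'$ changes the factor at $\eta$ by $O_\Gamma(1/n)$, and its logarithmic derivative by $O_\Gamma(n^{\iota-D-1})$. This includes the factor $\br{\one_0}$ at $\tau$. If $\tau_0$ lies in a face of $J$, we lower it last. Then $\iota=D=1$, and the same bounds hold because all two-point cumulants are $O_\Gamma(1/n)$.

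Thus $\log(z^J\theta_J/\pi^J)$ is $O_\Gamma(|J|^2/n)$, with derivative $O_\Gamma(|J|^2n^{\iota-D-1})$. The logarithmic derivative of $\pi^J$ is $O_\Gamma(|J|n^{\iota-D})$. By \eqref{sumJ},
\begin{equation}\label{ratio}
\br g=R(g)+O_\Gamma(1/n),\qquad\kappa(g_0,g)=\dot R(g)+O_\Gamma(n^{-D-1}),
\end{equation}
where $R(g)=\sum_Jg(J)\pi^J\big/\sum_Jw_\tau(J)\pi^J$.

Now $R(g)$ is a ratio of expectations over independent faces, so $\partial R/\partial\pi_\sigma=O(1)$. If $g$ depends only on the degree, Poisson approximation gives $R=(\hat g/\Psi_{r_\tau})(\Lambda_\tau)+O(1/n)$ and $\partial R/\partial\pi_\sigma=(\hat g/\Psi_{r_\tau})'(\Lambda_\tau)+O(1/n)$. For such $g$ we obtain \eqref{onept}, with $O_\Gamma$, and
\begin{equation}\label{response}
\kappa(g_0,g)=(\hat g/\Psi_{r_\tau})'(\Lambda_\tau)\,\dot\Lambda_\tau+O_\Gamma(n^{-D-1}).
\end{equation}

If $r_\tau=0$ then $h_\tau=0$. If $r=r_\tau>0$, take $g=w_{r-1}$ to get
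\begin{equation}\label{heq}
h_\tau=-q_\tau\dot\Lambda_\tau/\Lambda_\tau+O_\Gamma(n^{-D-1}),\qquad q_\tau=-\Lambda_\tau\bigl(\log(\Psi_{r-1}/\Psi_r)\bigr)'(\Lambda_\tau).
\end{equation}
We have $q_\tau>0$ because $\Psi_{r-1}/\Psi_r$ has negative derivative. We have $q_\tau<1$ because $\Lambda\Psi_{r-1}(\Lambda)/\Psi_r(\Lambda)$ is the mean of a Poisson variable conditioned to be at least $r$, and this mean has positive derivative. As $\Lambda_\tau\in[1/C,C]$, the number $q_\tau$ is bounded away from $0$ and $1$.

Put $\mu_\sigma=z_\sigma\prod_{\eta\subset\sigma}\rho_\eta$, so that $\sum_{\sigma\supset\tau}\mu_\sigma=\rho_\tau\Lambda_\tau$. Let $W$ be the matrix on $\{\tau\ne\tau_0:r_\tau>0\}$ with diagonal entries $\rho_\tau\Lambda_\tau/q_\tau$, and entries $\mu_{\tau\cup\eta}$ for neighbors. Moving the term $h_{\tau_0}$ to the right, \eqref{heq} gives $|(Wh)_\tau|\le(C+O_\Gamma(1/n))n^{-D}$. For every vector $\psi$ on this index set,
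\[
\psi^TW\psi=\sum_\sigma\mu_\sigma\Bigl(\sum_{\tau\subset\sigma}\psi_\tau\Bigr)^2+\sum_\tau\rho_\tau\Lambda_\tau\Bigl(\frac1{q_\tau}-1\Bigr)\psi_\tau^2\ge\frac{\|\psi\|^2}C .
\]
Claim~\ref{linear} gives $|h_\tau|\le(C+O_\Gamma(1/n))n^{-D}$. The same bound follows for $\sum_\sigma|\dot\pi_\sigma|$, and then, by \eqref{ratio}, for $\kappa(g_0,g)$ with an arbitrary probe $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gibbs}]
Take $C_0\ge\Gamma^2_0$, and suppose that $\Gamma^2_{k-1}\le C_0+1$. Lemma~\ref{higher} bounds $\Gamma_k^3$ by a constant. A system in $\cS_k$ arises from one in $\cS_{k-1}$ by a change at $\tau^k$, so \eqref{bayes} and the argument for \eqref{g1} bound $\Gamma^2_k$ by a constant too. Neither constant depends on $k$ or $n$. Lemma~\ref{improve} now gives $\Gamma^2_k\le C_0+1$. By induction this holds for $k=N$, and Lemma~\ref{higher} gives \eqref{cum} for all $m$. Formula \eqref{onept} was obtained in Lemma~\ref{improve}.
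\end{proof}

\subsection{The collapsing process and its martingales}

From now on $p=c/n$ with $c=c_d+O(1/n)$, and $z=p/(1-p)$. Each ridge is \emph{live} or \emph{dead}. The faces of $X$ all of whose ridges are live are \emph{hidden}. Initially every ridge is live and has requirement $0$. A live ridge with $r_\tau<2$ is \emph{pending}.

A \emph{phase} examines, in a fixed order, the ridges that were pending at its start. Let $l_\tau$ be the number of faces that $\tau$ has lost so far in the current phase. In the \emph{step} that examines $\tau$, we ask whether it lies in at least $2-l_\tau$ hidden faces.
\begin{itemize}
\item If it does, we set $r_\tau=\max(2-l_\tau,0)$.
\item If it does not, $\tau$ dies and we set $r_\tau=0$. It had at most one hidden face. If it had one, we reveal and remove this face, and lower by one the positive requirements on its other ridges.
\end{itemize}
The \emph{site} of the step is the removed face if there is one, and $\tau$ otherwise.

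So a phase kills exactly the live ridges that had degree at most one at its start. Live ridges satisfy $r_\tau\le\max(2-l_\tau,0)$, with equality at the end of the phase. When no ridge is pending, the hidden faces form the core, and all later phases are empty. This takes at most $N+1$ phases and $(d+1)N$ steps.

Let $\omega$ be the system with the current requirements, with activity $z$ on the faces whose ridges are all live, and activity $0$ elsewhere. Given the history, the hidden set equals $Y$ with probability $z^Y\prod_\tau w_\tau/Z(\omega)$.

We \emph{stop} the process if some live ridge has $\sum_{\sigma\supset\tau}z_\sigma<\delta$, where $\delta$ is chosen in Lemma~\ref{first}. We also stop if some ridge has lost more than $\log n$ faces altogether. Say that an event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. All degrees in $X$ are at most $\log n$ w.o.p., so the second reason for stopping can be ignored.

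For a bounded function $g$, let $[g]_\tau$ be the probe $g(|Y_\tau|)$ if $\tau$ is live, and the zero probe if $\tau$ is dead. Put
\[
M_\tau=\br{[1]_\tau},\qquad M=\sum_\tau M_\tau,\qquad\sm_\tau=[1]_\tau-w_\tau .
\]
Live ridges have $M_\tau\ge1$. By \eqref{onept},
\begin{equation}\label{Mform}
\br{[g]_\tau}=M_\tau\,\hat g(\Lambda_\tau)+O(1/n).
\end{equation}

\begin{claim}\label{mart}
For a set $H$ of ridges and bounded functions $g_\tau$, the bracket $\br{\prod_{\tau\in H}[g_\tau(\cdot+l_\tau)]_\tau}$ is a martingale during each phase. In particular, $\br{\prod_{\tau\in H}[1]_\tau}$ and $\br{\prod_{\tau\in H}\sm_\tau}$ are martingales throughout.
\end{claim}

\begin{proof}
An outcome $\omega'$ of a step has probability $z^iZ(\omega')/Z(\omega)>0$, where $i\in\{0,1\}$ is the number of removed faces. Write the bracket as $Z^*(\omega)/Z(\omega)$. We must show that $Z^*(\omega)=\sum_{\omega'}z^iZ^*(\omega')$. If the examined ridge is not in $H$, this is just the splitting of the sum $Z^*$ according to the outcome. If it is in $H$, then $Z^*$ is unchanged when it survives and vanishes when it dies.
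\end{proof}

For these probes, a step with site $U$ changes a cumulant by
\begin{equation}\label{step}
\kappa_{\rm new}(g_S)-\kappa_{\rm old}(g_S)=O(n^{-|B_S\setminus U|}).
\end{equation}
This follows from \eqref{cum} if a probed ridge lies in $U$, and from \eqref{lip} otherwise. In particular $\sum_\tau\br{[g]_\tau}$ has bounded increments. Each ridge lies in $O(\log n)$ sites, so for a vertex set $R$ of bounded size,
\begin{equation}\label{squares}
\sum_{\rm steps}n^{-2|R\setminus U|}=O(n^{\max(d-|R|,0)}\log n).
\end{equation}

A \emph{placement} of a hypergraph is an injection of its vertices into $[n]$.

\begin{lemma}\label{conc}
For every fixed $\epsilon>0$ the following hold w.o.p.
\begin{enumerate}
\item[(i)] Let $g\in\{w_1,w_2\}$, and let $\mathcal A$ be any family of at most $d$ sets of $d-1$ vertices. During any one phase,
$\frac1n\sum_{v\notin\bigcup\mathcal A}\br{\prod_{A\in\mathcal A}[g(\cdot+l_{A+v})]_{A+v}}$
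moves by at most $n^{-1/2+\epsilon}$.
\item[(ii)] Let $H$ be a fixed $d$-uniform hypergraph on $R\sqcup I$, with every vertex of $I$ in some edge. At all times and for every placement of $R$, the average of $\br{\prod_{\tau\in H}\sm_\tau}$ over the extensions to $I$ has absolute value at most $n^{-|I|/2+\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the squared increments of a martingale always sum to at most $V$. By the inequalities of Burkholder and Doob \cite{HH}, its maximal displacement has $L^q$ norm $O_q(\sqrt V)$ for every $q$. So the displacement is w.o.p.\ at most $n^{\epsilon/4}\sqrt V$. We apply this to polynomially many martingales.

In (i), \eqref{step} shows that the increments are $O(\sum_An^{-1-|A\setminus U|})$. By \eqref{squares} we may take $V=O(n^{-1}\log n)$.

For (ii) we may assume that $I\ne\emptyset$, so that the average is initially $0$. We use induction on the number of edges. We may therefore stop as soon as the bound, with $\epsilon/2$, fails for a hypergraph with fewer edges on the same vertices. Writing $e^{K_{\rm new}}=e^{K_{\rm old}}e^{K_{\rm new}-K_{\rm old}}$, we see that a step changes the bracket by
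\[
\sum_{\emptyset\ne H'\subseteq H}\gamma(H')\Bigl\langle\prod_{\tau\in H\setminus H'}\sm_\tau\Bigr\rangle,\qquad\gamma(H')=O(n^{-|(\bigcup H')\setminus U|}).
\]
Here $\gamma(H')$ depends only on the placement of $H'$. Let $H'$ cover $R'\subseteq R$ and $I'\subseteq I$. Averaging first over $I\setminus I'$ and then over $I'$, its term becomes
\[
O\bigl(n^{-|I|/2+\epsilon/2}\cdot n^{-|I'|/2-|R'\setminus U|}\bigr).
\]
Since $|R'|+|I'|\ge d$, \eqref{squares} allows $V=O(n^{-|I|+\epsilon}\log n)$.
\end{proof}

We assume these conclusions from now on, with $\epsilon=1/10$, for the finitely many hypergraphs that we need. By \eqref{cum}, brackets factorize up to $O(1/n)$. So (ii) gives $M=(1+O(n^{-2/5}))N$ and, for families of bounded size,
\begin{equation}\label{pseudo}
\frac1n\sum_{v\notin\bigcup\mathcal A}\prod_{A\in\mathcal A}M_{A+v}=1+O(n^{-2/5}).
\end{equation}

\subsection{The phases to first order}

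Let $\phi(\lambda)=c(1-e^{-\lambda})^d$. The logarithmic derivative of $\lambda/(1-e^{-\lambda})^d$ is $(e^\lambda-1-d\lambda)/(\lambda(e^\lambda-1))$, so the minimum defining $c_d$ is unique and nondegenerate. Hence, on compact subsets of $(0,\infty)$,
\begin{equation}\label{gap}
\lambda-\phi(\lambda)=\Theta((\lambda-\lambda_*)^2)+O(1/n).
\end{equation}
Define $\lambda_j$ at the end of phase $j$ by
\begin{equation}\label{deflam}
\sum_\tau\br{[w_1]_\tau}=(1-e^{-\lambda_j})M.
\end{equation}
Call $j$ \emph{critical} if $|\lambda_j-\lambda_*|\le n^{-1/7}$.

\begin{lemma}\label{first}
For every small $\epsilon_0>0$ there is $\delta>0$ such that w.o.p.\ the following happens without the process being stopped. There is a first critical phase $j_0$, and $\lambda_{j_0}\ge\lambda_*+n^{-1/7}/2$. After it, either
\begin{enumerate}
\item[(a)] all phases are critical, and the core has $(\Psi_2(\lambda_*)+o(1))N$ ridges; or
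\item[(b)] the phases are critical until $\lambda_j$ drops below $\lambda_*-n^{-1/7}$, and later at most $2\epsilon_0N$ ridges are live.
\end{enumerate}
At the end of each critical phase, $\Lambda_\tau=\lambda_j+O(n^{-1/3})$ for all live $\tau$, every set of $d-1$ vertices lies in $O(n^{3/4})$ pending ridges, and $(\Psi_2(\lambda_*)+O(n^{-1/7}))N$ ridges are live.
\end{lemma}

\begin{proof}
A superscript $j$ refers to the end of phase $j$. At the end of a phase, $w_{r_\eta-1}=w_1(\cdot+l_\eta)$ for live $\eta$. So Lemma~\ref{conc}(i) and \eqref{Mform} give, for live $\tau$,
\begin{equation}\label{rec}
\Lambda_\tau^{j+1}=z\sum_{\sigma\supset\tau}\ \prod_{\eta\subset\sigma,\,\eta\ne\tau}M_\eta^j\bigl(1-e^{-\Lambda_\eta^j}\bigr)+O(n^{-2/5}).
\end{equation}
Let $\Lambda_-^j$ and $\Lambda_+^j$ be the extreme values over live ridges. Initially both are $c+O(1/n)$. By \eqref{pseudo},
\begin{equation}\label{sandwich}
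\phi(\Lambda_-^j)-n^{-1/3}\le\Lambda_-^{j+1}\le\Lambda_+^{j+1}\le\phi(\Lambda_+^j)+n^{-1/3}.
\end{equation}
Since $w_2(\cdot+l_\eta)\le w_{r_\eta}$, the bracket of a product of probes $[w_2(\cdot+l_\eta)]_\eta$ is at most $1$. It vanishes if one of the ridges is dead. So the same argument with $w_2$ shows that throughout phase $j+1$, for live $\tau$,
\begin{equation}\label{dense}
\sum_{\sigma\supset\tau}z_\sigma\ge c\,\Psi_2(\Lambda_-^j)^d-o(1).
\end{equation}

Next we show that $o_j=\Lambda_+^j-\Lambda_-^j$ is $O(n^{-1/3})$ as long as $\Lambda_-^j\ge\lambda_*-\epsilon_1$, for a small $\epsilon_1=\epsilon_1(d)$. Put $\ell_0=\Lambda_-^j$ and $\ell_{i+1}=\phi(\ell_i)$. Linearizing \eqref{rec} gives
\[
\Lambda^{j+d}-\ell_d=P_{d-1}\cdots P_0(\Lambda^j-\ell_0)+O(o_j^2+n^{-1/3}).
\]
The matrices $P_i$ are nonnegative, with row sums $\phi'(\ell_i)+o(1)$. These are at most $1+O(\epsilon_1)$, because $\phi'(\lambda)\le(1+o(1))d\lambda/(e^\lambda-1)$. For neighbors $\tau,\eta$ we have $P_i(\tau,\eta)=\Omega(1/n)$, provided that the ridges of $\tau\cup\eta$ are live at the end of phase $j+i$.

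All $M_\eta$ are at most $2/\Psi_2(\lambda_*/2)$ here. So by \eqref{pseudo}, for any two live ridges $\tau,\tau'$ there are $\Omega(n)$ vertices $v$ for which all the ridges of $\tau+v$ and $\tau'+v$ are live. Replace an old vertex of each ridge by such a common new vertex, and do this $d$ times. The two ridges then coincide. Hence the pointwise minimum of any two rows of $P_{d-1}\cdots P_0$ has total mass at least some $\epsilon_2>0$, which depends only on $d$. For small $\epsilon_1$ we obtain
\[
o_{j+d}\le(1-\epsilon_2/2)o_j+O(o_j^2+n^{-1/3}),
\]
and so $o_j=O(n^{-1/3})$.

In this range, therefore, $\Lambda_\tau^j=\lambda_j+O(n^{-1/3})$ and $\lambda_{j+1}=\phi(\lambda_j)+O(n^{-1/3})$. By \eqref{gap}, $\lambda_j$ decreases by $\Omega(n^{-2/7})$ after each noncritical phase, so the process cannot end there. As $\phi$ is increasing, $\lambda_j$ enters the critical interval within $O(n^{-2/7})$ of its upper end, and never leaves it upwards.

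Suppose that it leaves downwards. Then it goes on to $\lambda_*-\epsilon_1+o(1)$. By \eqref{sandwich}, boundedly many further phases bring $\Lambda_+^j$ below $\epsilon_0$, while $\Lambda_-^j$ stays above a positive constant depending only on $d$ and $\epsilon_0$. We choose $\delta$ so small that \eqref{dense} rules out stopping in all these phases and in the next one. After that phase the number of live ridges is at most $\sum_\tau\br{[w_1(\cdot+l_\tau)]_\tau}$. By Lemma~\ref{conc}(i) and \eqref{Mform}, this is at most $(\epsilon_0+o(1))N$.

Finally, let $j$ be critical. For live $\tau$, the difference $\br{[w_{r_\tau-1}]_\tau}-\br{[w_1]_\tau}$ is at least $1/C$ if $\tau$ is pending, and is $0$ otherwise. By Lemma~\ref{conc}(i), \eqref{Mform} and \eqref{pseudo}, its average over the ridges containing $d-1$ given vertices is
\[
e^{-\lambda_j}-e^{-\lambda_{j-1}}+O(n^{-1/3})=O(n^{-2/7}).
\]
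This bounds the pending ridges. The number of live ridges is $\sum_\tau M_\tau\Psi_{r_\tau}(\Lambda_\tau)+O(N/n)$, which gives the remaining assertions.
\end{proof}

\subsection{The phases to all orders}

Consider the end of a critical phase, and write
\[
\lambda=\lambda_j,\qquad x=1-e^{-\lambda},\qquad y=e^{-\lambda},\qquad s=cx^d-\lambda=O(n^{-1/4}).
\]
A \emph{diagram} is a $d$-uniform hypergraph $H$ without isolated vertices, with a label on each edge. There are three kinds of labels:
\begin{itemize}
\item the probe $\sm$;
\item the probe $\sff$, which is $\one_0$ at pending ridges and zero elsewhere;
\item a \emph{centred function}, that is, a bounded $g$ with $\hat g(\lambda)=0$, standing for the probe $[g]$. An example is $\sa=w_1-x$.
\end{itemize}
Let $v(H)$ be the number of vertices. Let $u(H)$ be the bracket of the labels, averaged over all placements. The empty diagram has value $1$. For single edges, $u(\sm)=M/N-1$, and $u(\sa)=0$ by \eqref{deflam}. The number $f=u(\sff)$ is within a constant factor of the fraction of pending ridges.

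\begin{claim}\label{size}
If $H$ has no label $\sff$, then $u(H)=O(n^{-v(H)/(4d)})$. If $H$ has a label $\sff$ and at least two edges, then $u(H)=O(n^{-1/4}f)$.
\end{claim}

\begin{proof}
Expand the bracket in cumulants. A centred function has $\br{[g]_\tau}=O(n^{-1/3})$, by \eqref{Mform} and Lemma~\ref{first}. Together with \eqref{cum}, this shows that a block that contains a centred function and covers $\beta$ vertices contributes $O(n^{-\beta/(4d)})$. Fix these blocks and their placement. If $\sff$ is absent, the other blocks sum to a bracket of $\sm$'s. Averaging it over the remaining vertices by Lemma~\ref{conc}(ii) gives the first bound.

An edge labelled $\sff$ must be placed on a pending ridge, which costs a factor $O(f)$. Fix its placement. A second $\sff$ costs a further $O(n^{-1/4})$ by Lemma~\ref{first}. So does a centred function, by the previous paragraph. If all other labels are $\sm$, we split off $\br{\sff}$ with an error $O(1/n)$ and apply Lemma~\ref{conc}(ii).
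\end{proof}

\begin{proposition}\label{state}
There is a function $G(\lambda,c,\epsilon)$, depending only on $d$ and smooth near $(\lambda_*,c_d,0)$, with the following properties. The difference $G(\lambda,c,0)-s$ is $s^2$ times a smooth function. W.o.p., uniformly over the critical phases,
\[
G(\lambda_j,c,1/n)+(d\lambda_*+o(1))\Bigl(\frac MN-1\Bigr)+\Bigl(\frac{d\lambda_*}{1-e^{-\lambda_*}}+o(1)\Bigr)f=o(N^{-1/2}).
\]
\end{proposition}

\begin{proof}
We give two rules that eliminate centred functions from diagrams.

\smallskip\noindent\emph{The first rule.} Let an edge $\tau$ of $H$ carry the centred function $g$. The function $\tilde g(k)=k!\sum_{i>k}g(i)\lambda^{i-k-1}/i!$ is bounded and solves the Stein equation
\[
g(k)=k\tilde g(k-1)-\lambda\tilde g(k).
\]
Its Poisson mean at $\lambda$ is $\hat g'(\lambda)$. Let $\deg Y$ be the vector of degrees, and let $\one_\sigma$ be the indicator of the ridges of $\sigma$. For bounded $F$, a telescoping sum gives
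\[
\sum_{Y\ni\sigma}z^YF(\deg Y-\one_\sigma)=\sum_{i\ge1}(-1)^{i-1}z_\sigma^i\sum_Yz^YF(\deg Y+(i-1)\one_\sigma).
\]
Hence, if $\Pi$ is the product of the other probes,
\begin{equation}\label{stein}
\br{[g]_\tau\Pi}=-\lambda\br{[\tilde g]_\tau\Pi}+\sum_{v\notin\tau}\sum_{i\ge1}(-1)^{i-1}z^i\br{[\tilde g(\cdot+i-1)]_\tau\,\Pi^{v,i}}.
\end{equation}
Here $\Pi^{v,i}$ is obtained by shifting the factors at the other ridges of $\tau+v$ as in the following table, where $\circ$ means that there is no probe.
\[
\begin{array}{c|cccc}
 &\circ&\sm&\sff&[g]\\\hline
i=1&x\circ{}+x\sm+\sa+\sff&[\one_0]-\sff&0&[g(\cdot+1)]\\
i\ge2&[1]&0&0&[g(\cdot+i)]
\end{array}
\]
Every $[g]$ is a combination of labels, since $[g]=\hat g(\lambda)(\circ+\sm)+[g-\hat g(\lambda)]$.

Drop the terms with $i>d$, which total $O(n^{-d})$, and average \eqref{stein} over the placements. The terms with $i\ge2$, or with $v$ a vertex of $H$, have a factor $1/n$. The remaining terms, with $i=1$ and a new vertex, have total coefficient $z(n-v(H))=c+O(1/n)$. The one with no label on the new ridges combines with the first term of \eqref{stein} to give a factor $s$. The others have more vertices than $H$, with one exception. It occurs when $\tau$ loses its label, only one new ridge $\tau-u+v$ is labelled, and $u$ lies in no other edge of $H$. If $\tau$ has $k$ such private vertices $u$, we obtain
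\begin{equation}\label{rule}
u(H)=kcx^{d-1}\hat g'(\lambda)\,u(H^{\tau\to x\sm+\sa+\sff})+s\,u(H^{\tau\to[\tilde g]})+\Sigma_1+\frac{\Sigma_2}n+O(n^{-d}).
\end{equation}
The superscripts denote relabelling, extended linearly. The sum $\Sigma_1$ is a finite combination of diagrams with more vertices than $H$ and at least as many edges. The sum $\Sigma_2$ is a finite combination of diagrams with at least $v(H)-d-1$ vertices. The coefficients are smooth in $(\lambda,c,1/n)$. The centred functions that arise from $\sa$ in this way depend smoothly on $\lambda$ in the supremum norm.

If $g=\sa$, then $u(H)$ appears in the first term on the right with coefficient $kcx^{d-1}y=k/d+o(1)$. So we can solve for $u(H)$ when $k<d$.

\smallskip\noindent\emph{The second rule.} Suppose that an edge labelled $\sa$ is disjoint from the rest $H_0$ of the diagram. If $H_0$ is empty, then $u(H)=0$. Otherwise place $H_0$ on a vertex set $B$. For $\tau\notin H_0$, \eqref{cum} gives $\br{\sa_\tau\Pi}=\br{\sa_\tau}\br\Pi+O(n^{-|\tau\setminus B|})$. Since $u(\sa)=0$, it follows that $\sum_{\tau\notin H_0}\br{\sa_\tau\Pi}=O(1)$. Separate the ridges that meet $B$ from those that do not. Up to $O(n^{-d})$, this expresses $u(H)$ as a combination of terms $n^{-i}u(H')$ with $1\le i\le d$, where $H'$ is nonempty and $v(H')=v(H)-i$.

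\smallskip\noindent\emph{Termination.} Give a term $s^in^{-i'}u(H)$ the weight $v(H)+(d+2)(i+i')$. Call $H$ \emph{reduced} if it has a label $\sff$ or has no centred function. If $H$ is not reduced, apply \eqref{rule} to one of its centred functions. Then eliminate the label $\sa$ in the first term, by solving \eqref{rule} if $k<d$ and by the second rule if $k=d$. Every resulting term has either a larger weight, or the same weight and fewer centred functions. By Claim~\ref{size}, terms without $\sff$ are $O(n^{-d})$ once their weight exceeds a constant. So a fixed finite sequence of substitutions expresses $u(H)$ by reduced diagrams, up to $O(n^{-d})$.

\smallskip\noindent\emph{The equation.} Apply \eqref{rule} once to the single edge $\sa$. Since $u(\sa)=0$,
\begin{equation}\label{start}
0=dcx^{d-1}y\,(x\,u(\sm)+f)+s\,u([\tilde\sa])+\Sigma_1+\Sigma_2/n+O(n^{-d}).
\end{equation}
Reduce all the diagrams here, and let $yG$ be the coefficient of the empty diagram. The reduced diagrams with at least two edges are $O(n^{-(d+1)/2+1/10})$ or $O(n^{-1/4}f)$, by Lemma~\ref{conc}(ii) and Claim~\ref{size}.

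The diagrams in $\Sigma_1$ have at least two edges. Apart from the terms with a factor $1/n$, edges are lost only one at a time, each at the cost of a factor $s$. So the reduction changes the coefficients of $u(\sm)$ and $f$ by $o(1)$. For the same reason, and because $\tilde\sa$ has Poisson mean $y$, we have $G(\lambda,c,0)=s$ modulo $s^2$.
\end{proof}

\subsection{The fluctuation}

\begin{lemma}\label{clt}
Let $\cZ$ be the value of $(M-N)\sqrt{d\lambda_*/N}$ at the end of phase $j_0$. Then $\cZ$ converges in distribution to a standard normal variable. A.a.s.\ $M$ moves by $o(\sqrt N)$ during the later critical phases.
\end{lemma}

\begin{proof}
The martingale $M$ starts at $N$ and has bounded increments. Each step after phase $j_0$ is caused either by a ridge that was pending at its end, or by a later death. So by Lemma~\ref{first} the later critical phases take $O(n^{-1/7}N)$ steps, and Doob's inequality gives the second assertion.

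Let $[M]$ be the sum of the squared increments up to the end of phase $j_0$. By the martingale central limit theorem \cite[Theorem 3.2]{HH}, it suffices to prove that $[M]/N\to1/(d\lambda_*)$ in probability. Put
\[
Q=M^2-\sum_{\tau\ne\tau_0}\br{[1]_{\tau_0}[1]_\tau}=\sum_\tau M_\tau^2-\sum_{\tau\ne\tau_0}\kappa([1]_{\tau_0},[1]_\tau),
\]
where the double sums run over ordered pairs. By Claim~\ref{mart}, $Q-[M]$ is a martingale. It starts at $N$, and by \eqref{step} it has bounded increments. There are $O(N)$ steps, so a.a.s.\ $[M]=Q-N+o(N)$.

We evaluate $Q$ at the end of phase $j_0$. In the rest of this proof $x,y,\Psi_2$ are taken at $\lambda_*$. Then $\lambda_*y=x/d$ and $\Psi_2=(d-1)x/d$, so
\[
\sum_\tau M_\tau^2=\Bigl(\frac{d}{(d-1)x}+o(1)\Bigr)N.
\]
Fix $\tau_0$ with $r_{\tau_0}=2$, and use the notation of Lemma~\ref{improve} with $g_0=1$. Then
\[
h_{\tau_0}\to\frac1x-\frac1{\Psi_2}=-\frac1{(d-1)x},\qquad q_\tau\to q=\frac{\lambda_*}{d-1}-\frac1d\quad\text{if }r_\tau=2.
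\]
Both $h_\tau$ and $\dot\Lambda_\tau$ are $O(n^{-|\tau_0\setminus\tau|})$, so pending ridges contribute $o(1)$ to their sums. Define $\dot\Lambda_{\tau_0}=O(1/n)$ by the same formula as for the other ridges. Counting by faces gives
\[
\sum_\tau\rho_\tau\dot\Lambda_\tau=d\sum_\tau\rho_\tau\Lambda_\tau h_\tau.
\]
With \eqref{heq}, the sum $S=\sum_\tau\dot\Lambda_\tau$ therefore satisfies $S=d(\lambda_*h_{\tau_0}-qS)+o(1)$. So $S\to-1/x$. By \eqref{response},
\[
\sum_{\tau:\,\tau\ne\tau_0}\kappa([1]_{\tau_0},[1]_\tau)=-\frac{\lambda_*y}{\Psi_2^2}\,S+o(1)=\frac1{(d-1)x\Psi_2}+o(1).
\]
There are $(\Psi_2+o(1))N$ such ridges $\tau_0$, and the pending ones contribute $o(N)$. Hence $Q/N\to1/x$, and $[M]/N\to y/x=1/(d\lambda_*)$.
\end{proof}

\subsection{Completing the proof}

At $(\lambda_*,c_d,0)$ we have $G=\partial_\lambda G=0$, $\partial_\lambda^2G<0$ and $\partial_cG=\lambda_*/c_d$. By the implicit function theorem, $G(\cdot,c,\epsilon)$ has a unique maximum near $\lambda_*$, at a point $\lambda^\circ$ that is smooth in $(c,\epsilon)$. The maximal value vanishes along a smooth curve $c=c(\epsilon)$. We define the constants of Theorem~\ref{main} by its Taylor expansion,
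\[
c(\epsilon)=c_d\bigl(1+a_1\epsilon+\dots+a_{\lfloor d/2\rfloor}\epsilon^{\lfloor d/2\rfloor}\bigr)+O(\epsilon^{\lfloor d/2\rfloor+1}).
\]

Suppose first that $\xi(n,p)$ tends to a finite limit $\xi$, and put $\epsilon=1/n$. Then $c=c_d+O(1/n)$ and $\lambda^\circ=\lambda_*+O(1/n)$. The maximal value of $G$ is $(\xi+o(1))\sqrt{d\lambda_*/N}$. Write $f_j$ for $f$ at the end of phase $j$. Proposition~\ref{state} and Lemma~\ref{clt} give constants $b,b'>0$ such that a.a.s., for all critical $j$,
\begin{equation}\label{parabola}
(b'+o(1))f_j=(b+o(1))(\lambda_j-\lambda^\circ)^2-(\xi+\cZ+o(1))\sqrt{d\lambda_*/N}.
\end{equation}
As $\cZ$ has a continuous limit law, a.a.s.\ the last $o(1)$ does not affect the sign of its term.

If $\xi+\cZ<0$, then $f_j>0$ for all critical $j$. The process cannot end in a critical phase, so case (b) of Lemma~\ref{first} holds.

If $\xi+\cZ>0$, then $0\le f_j=O((\lambda_j-\lambda^\circ)^2)$. Phase $j+1$ has $O(Nf_j)$ steps, and each changes the two sums in \eqref{deflam} by $O(1)$. Hence $\lambda_{j+1}-\lambda_j=O((\lambda_j-\lambda^\circ)^2)$. Since $\lambda_{j_0}>\lambda^\circ$, induction gives $\lambda_j>\lambda^\circ$ for all $j\ge j_0$. So case (a) holds.

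In case (b) the core is a.a.s.\ gravel. Indeed, couple $X$ inside a complex from $X_d(n,(c_d+1)/n)$. In that complex the squared degrees a.a.s.\ sum to $O(N)$. By Cauchy--Schwarz, any $2\epsilon_0N$ ridges lie in $O(\sqrt{\epsilon_0}N)$ faces. So Theorem~\ref{small} applies if $\epsilon_0$ is small. We conclude that
\begin{equation}\label{giant}
\Pr[\text{the core is not gravel}]\to\Phi(\xi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{hit}]
The event in \eqref{giant} is increasing, so it is the event $p^*\le p$. This gives the limit law. Next take a grid of spacing $n^{-3d}$ in a range $|\xi(n,p)|\le\xi_0$, with $\xi_0$ a large constant. A.a.s.\ no two labels fall between the same consecutive grid points. Lemma~\ref{first} holds w.o.p., hence at all grid points together. If $p^*$ is inside this range, the complex at time $p^*$ equals the complex at the next grid point. Its core is not gravel, so it is in case (a).
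\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Again let $\xi(n,p)\to\xi$. Then a.a.s.\ $X$ is collapsible if and only if $\xi+\cZ<0$ and $X$ contains no boundary of a $(d+1)$-simplex.

Such boundaries stay hidden forever. Condition on the history up to the end of phase $j_0$. Then $k$ given vertex-disjoint boundaries are present with probability $z^{k(d+2)}(\br{\prod_\tau[1]_\tau}+O(1/n))$, where $\tau$ runs over their ridges. By Lemma~\ref{conc}(ii), the conditional expected number of ordered $k$-tuples of disjoint boundaries is $\mu^k+o(1)$, where $\mu=c_d^{d+2}/(d+2)!$. Unconditionally, the number of boundaries has bounded moments, and a.a.s.\ no two of them meet. By the method of moments this number is asymptotically Poisson with mean $\mu$, and asymptotically independent of $\cZ$. The probability of collapsibility therefore tends to $e^{-\mu}\Phi(-\xi)$.

If $\xi(n,p)\to+\infty$, then by \eqref{giant} and monotonicity $X$ is a.a.s.\ not collapsible. If $\xi(n,p)\to-\infty$, the core is a.a.s.\ gravel, and the formula follows from the usual Poisson approximation for the number of boundaries. Passing to subsequences gives uniformity in $p$.

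It remains to prove \eqref{a1}. We have $a_1=-G_1/\lambda_*$, where $G_1=\partial_\epsilon G(\lambda_*,c_d,0)$. We work at this point, so $s=0$, $cx^d=\lambda_*$ and $cx^{d-1}y=1/d$. Let $T(H)$ be the coefficient of $1/n$ times the empty diagram in the reduction of $u(H)$. Diagrams with $\sff$ can be ignored. With $s=0$, vertices are lost only with a factor $1/n$, and at most $d+1$ at a time. So $T(H)=0$ if $v(H)>d+1$.

Let $H$ consist of $k\ge2$ ridges of one face. If all its labels are $\sm$, then $T(H)=0$. Otherwise we apply \eqref{stein} to a centred function $g$. The term in which $\tau+v$ is this face contributes
\begin{equation}\label{direct}
cx^{d+1-k}\prod_{\text{labels }\ell}\ell',\qquad\text{where }\sm'=y\text{ and }g'=\hat g'(\lambda_*).
\end{equation}
If $k\ge3$ there is no private vertex, and this is all of $T(H)$. If $k=2$ and the other label is $\ell$, the first term of \eqref{rule} adds $\frac{g'}{dy}T(x\sm+\sa,\ell)$. Since $\sa'=y$, solving these equations gives
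\[
T(\sa,\sm)=\frac yd+E_1,\quad T(\sa,\sa)=\frac yd+E_2,\quad E_1=\frac y{d(d-1)},\quad E_2=E_1+\frac{xy}{(d-1)^2},
\]
and $T(g,\ell)=(g'/y)\,T(\sa,\ell)$. The summands $y/d$ are those given by \eqref{direct}.

Now consider \eqref{start}. The Poisson mean of $\tilde\sa$ at $\Lambda$ is $(y-e^{-\Lambda})/(\Lambda-\lambda_*)$. So $[\tilde\sa]=y\circ{}+y\sm+[g]$ with $g'=-y/2$, and $\tilde\sa(\cdot+1)$ has Poisson mean $y/2$ at $\lambda_*$. Thus $\Sigma_2$ contributes $(c^2-dc)x^d-c^2/2$ to $G_1$. The sum $\Sigma_1$ consists of the terms with at least two edges in
\[
c\,[\tilde\sa]_\tau\prod_\eta(x\circ{}+x\sm+\sa)_\eta ,
\]
where $\eta$ runs over the other ridges of a face containing $\tau$. Through \eqref{direct} they contribute
\[
c^2(1-x^d-dyx^{2d-1})-\tfrac12c^2(1-x^{2d})
\]
to $G_1$. These two contributions add up to $\lambda_*^2/2-(d+1)\lambda_*$. The terms $E_1,E_2$ contribute
\[
cx^{d-2}\Bigl(\binom d2(E_2+2xE_1)+dxE_1-\frac{dx}{2y}(E_2+xE_1)\Bigr).
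\]
Since $x/y=d\lambda_*$ and $x+y=1$, this equals
\[
\frac{2d-1}{d(d-1)}+\frac1{2d^2\lambda_*}-\frac{(3d-2)\lambda_*}{2(d-1)^2}.
\]
Adding up and dividing by $-\lambda_*$ gives \eqref{a1}.
\end{proof}

\end{document}
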